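# Coarse-grained density functional theory from monotonicity and Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lammert proved that density functional theory is well behaved when densities are specified only through their averages over the cells of a partition of $\mathbb R^3$. The intrinsic energy $F$ is continuous, every positive density has a unique potential, minus that potential is the directional derivative of $F$, and the potential energy density is continuous in $L^1$. We give a short joint proof of these statements. A multiple of the mass minus $F$ is an increasing function, so its supporting functionals are nonnegative and Fatou's lemma controls their limits. We also derive Lammert's results on the limit of zero cell size, correcting two of his assertions.

## 1. The theorem

Consider $N$ fermions in $\mathbb R^3$, with or without spin, with Hamiltonian $H=-\Delta+W$. The interaction is a symmetric function satisfying
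$$0\le W\le c\Big(1+\sum_{j<l}|x_j-x_l|^{-1}\Big).$$
By Hardy's inequality, the form $h(\psi)=\int(|\nabla\psi|^2+W|\psi|^2)$ is at most $c\|\psi\|_{H^1}^2$, and it is closed on the antisymmetric $H^1$ functions.

A *state* is a positive trace-class operator $\Gamma=\sum_a|\psi_a\rangle\langle\psi_a|$, not necessarily normalized. Its energy is $h(\Gamma)=\sum_a h(\psi_a)\in[0,\infty]$. Its one-particle density $\rho_\Gamma$ has integral $N\operatorname{Tr}\Gamma$.

Partition $\mathbb R^3$ into measurable cells $C_1,C_2,\dots$ of uniformly bounded diameter, each containing an open ball $B_i$ of one fixed radius. A bounded set then meets only finitely many cells. We record a coarse-grained density by its occupation numbers $n(\Gamma)_i=\int_{C_i}\rho_\Gamma$, and define
$$F(n)=\inf\{h(\Gamma):n(\Gamma)=n\},\qquad n\in\ell^1 .$$
Write $\|\cdot\|$ for the $\ell^1$ norm and $e_i$ for the unit vectors. Let $\ell^1_+$ and $\ell^1_{++}$ be the nonnegative and the strictly positive sequences. Off $\ell^1_+$ we have $F=+\infty$. Our $F$ is Lammert's $\hat F$; the normalized functional is its restriction to $\|n\|=N$.

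A *potential* is a real sequence $v$ that is bounded below. We also view it as a step function, and put $V(x)=\sum_jv(x_j)$ and $v\cdot n=\sum_i v_in_i$. We say that $v$ *represents* $n$ if
$$h(\Gamma)+v\cdot n(\Gamma)\ge0\quad\text{for all states }\Gamma,$$
with equality for some $\Gamma$ satisfying $n(\Gamma)=n$. Thus $H+V$ has a mixed ground state with occupations $n$, and the additive constant in $v$ is fixed by making the ground-state energy zero.

**Theorem 1** (Lammert [1, 2]).

**(a)** On $\ell^1_+$ the function $F$ is finite and continuous, and its defining infimum is attained.

**(b)** Every $n\in\ell^1_{++}$ is represented by exactly one potential $v[n]$.

**(c)** The map $n\mapsto(v_i[n]\,n_i)_i$ is continuous from $\ell^1_{++}$ to $\ell^1$.

**(d)** Let $n\in\ell^1_{++}$ and $d\in\ell^1$. If $n+sd\in\ell^1_+$ for some $s>0$, then
$$\lim_{s\downarrow0}\frac{F(n+sd)-F(n)}{s}=-v[n]\cdot d\in[-\infty,\infty).$$
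Otherwise the limit is $+\infty$.

This is the main result of [2], namely Theorems IV.1–IV.3 there, together with Theorem III.1, which [2] imports from [1]. We prove all four parts.

## 2. Previous proofs and what is new

Chayes, Chayes and Ruskai [4] proved representability on infinite lattices. Lammert adapted their limiting argument to obtain (b) in [1]. In [2] he proved continuity, (c) and (d), treating the infinite-volume limit separately for each.

Lammert later gave a unified proof by nonstandard analysis [3], which also covers noncollinear spin densities. It passes through a hyperfinite box and uses estimates on the tail of the potential energy. Garrigue [5] treated general partitions of unity, proving existence of minimizers, coercivity of the dual problem, and convergence to the exact functional.

The new contribution is a proof organized around the monotonicity of
$$G(n)=M\|n\|-F(n)$$
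for a suitable constant $M$. It makes the following replacements.

| Assertion | Proof in [1, 2] | Proof here |
|---|---|---|
| Upper semicontinuity of $F$ | Cell-by-cell deformation of wavefunctions using unique continuation, then replacement of the tail | One cutoff and monotonicity |
| Existence of $v[n]$ | Legendre duality on $\ell^1$ and a limiting argument | A closure property, from Fatou's lemma |
| Continuity of $v[n]\,n$ | Convergence of gradients of convex functions, then a tail analysis | The same closure property and Scheffé's identity |
| Directional derivative | Hahn–Banach for finitely supported directions, then a tail analysis | One two-sided inequality and Fatou's lemma |

Compared with [3], we need no nonstandard analysis and no estimate on the tail of the potential energy.

Several ingredients are borrowed. Spatial cutoffs, adding density at bounded cost, and the bound $v\ge-M$ appear in [2]. Obtaining potentials as limits goes back to [4], and truncation and closure properties are used in [3]. We assume no result from these papers.

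## 3. Two standard facts

The first is classical weak unique continuation [7, Appendix to §XIII.13]. In Theorem 1 it is used only for uniqueness.

**Unique continuation.** *Let $\Omega\subset\mathbb R^{3N}$ be open and connected, and let $Q$ be locally bounded on $\Omega$. If $\psi\in H^1_{\rm loc}(\Omega)$ solves $-\Delta\psi+Q\psi=0$ and vanishes on a nonempty open set, then $\psi=0$.*

The second is the usual compactness argument for constrained search [6, Theorem 4.4]. We include its proof.

**Lemma.** *Let $\Gamma_k$ be states with bounded traces and energies. Suppose their densities are tight: $\sup_k\int_{|x|>R}\rho_{\Gamma_k}\to0$ as $R\to\infty$. Then there is a state $\Gamma$ with $h(\Gamma)\le\liminf h(\Gamma_k)$ such that, along a subsequence, $\int f\rho_{\Gamma_k}\to\int f\rho_\Gamma$ for all $f\in L^\infty$.*

*Proof.* Pass to a subsequence realizing the lower limit. With $S=(1+H)^{-1/2}$, write $\Gamma_k=SA_kS$, where $A_k\ge0$ and $\operatorname{Tr}A_k=\operatorname{Tr}\Gamma_k+h(\Gamma_k)$. The trace class is the dual of the separable space of compact operators. So a subsequence of $A_k$ has a weak-* limit $A\ge0$, with $\operatorname{Tr}A\le\liminf\operatorname{Tr}A_k$. Put $\Gamma=SAS$.

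If $g$ is a bounded symmetric function on $\mathbb R^{3N}$ with bounded support, then $SgS$ is compact by Rellich's theorem. Hence $\operatorname{Tr}g\Gamma_k\to\operatorname{Tr}g\Gamma$. The weight of $\{\max_j|x_j|>R\}$ in $\Gamma_k$ is at most $\int_{|x|>R}\rho_{\Gamma_k}$, so this convergence extends to all bounded symmetric $g$. Taking $g=1$ gives the energy inequality, and taking $g=\sum_jf(x_j)$ gives the convergence of densities. ∎

## 4. Proof of Theorem 1

### Step 1. Monotonicity

Translates of one smooth antisymmetric function give functions $\varphi_i$ supported in $B_i^N$, with occupations $e_i$ and energies bounded by a constant $M$. The state $\sum_in_i|\varphi_i\rangle\langle\varphi_i|$ shows that $0\le F(n)\le M\|n\|$ on $\ell^1_+$.

States can be scaled and added, so $F$ is positively homogeneous and subadditive. The norm is additive on $\ell^1_+$. Therefore
$$G(n)=M\|n\|-F(n),\qquad n\in\ell^1_+,$$
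is nonnegative, positively homogeneous and superadditive. In particular, $G$ is concave and **increasing**: if $0\le m\le n$, then
$$G(n)\ge G(m)+G(n-m)\ge G(m).$$

### Step 2. Continuity

Let $n^k\to n$ in $\ell^1_+$. Choose states with occupations $n^k$ and energies at most $F(n^k)+1/k$. Their densities are tight, since a convergent sequence in $\ell^1$ has uniformly small tails. The Lemma gives a state $\Gamma$ with $n(\Gamma)=n$ and
$$F(n)\le h(\Gamma)\le\liminf F(n^k).$$
Thus $\limsup G(n^k)\le G(n)$. The constant sequence $n^k=n$ shows that the infimum is attained.

For the reverse inequality, let $\Gamma$ be a minimizer for $n$, and set
$$\chi_R(x)=(1-|x|/R)_+\quad(x\in\mathbb R^{3N}),\qquad \Gamma_R=\chi_R\Gamma\chi_R,\qquad m^R=n(\Gamma_R).$$
The sequence $m^R$ has finite support. On that support $m^R_i<n_i$, because $\chi_R<1$ almost everywhere. Hence $m^R\le n^k$ for all large $k$, and monotonicity gives
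$$\liminf_kG(n^k)\ge G(m^R)\ge M\|m^R\|-h(\Gamma_R).$$
Let $R\to\infty$. Then $\|m^R\|\to\|n\|$ by monotone convergence. Also $\limsup h(\Gamma_R)\le h(\Gamma)$, since $|\nabla(\chi_R\psi)|\le|\nabla\psi|+|\psi|/R$ and $W\ge0$. So $\liminf G(n^k)\ge G(n)$, which proves (a).

### Step 3. Existence of the potential

Say that $u\in[0,\infty]^{\mathbb N}$ *supports $G$ at* $n\in\ell^1_+$ if
$$u\cdot m\ge G(m)\ \text{ for all }m\in\ell^1_+,\qquad u\cdot n=G(n), \tag{1}$$
with the convention $\infty\cdot0=0$.

If $n\in\ell^1_{++}$, such a $u$ has finite entries. For $v=u-M$, condition (1) reads $F(m)+v\cdot m\ge0$, with equality at $n$. Since $F(n)$ is attained, $v$ represents $n$. Conversely, if $v$ represents $n$, then $u=v+M$ satisfies (1), and $u_i\ge G(e_i)\ge0$.

**Closure property.** *Let $n^k\to n$ in $\ell^1_+$, and let $u^k$ support $G$ at $n^k$. Then $(u^k)$ has a coordinatewise convergent subsequence, and every such limit $u$ supports $G$ at $n$.*

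Indeed, $[0,\infty]^{\mathbb N}$ is sequentially compact. The inequality $u^k\cdot m\ge G(m)$ passes to the limit when $m$ has finite support. It then extends to all $m$ by truncation and the continuity of $G$. Finally, Fatou's lemma gives
$$u\cdot n\le\liminf u^k\cdot n^k=\lim G(n^k)=G(n).$$
This proves the closure property.

Now suppose that $n$ has finite support $I$. Then $n$ is an interior point of the finite-dimensional cone $[0,\infty)^I$. By concavity there is $u\in\mathbb R^I$ with $G(m)\le G(n)+u\cdot(m-n)$ on that cone. Taking $m=0$ and $m=2n$ gives $u\cdot n=G(n)$, and then $m=e_i$ gives $u_i\ge0$. Setting $u_i=\infty$ for $i\notin I$ yields (1).

Finitely supported sequences are dense, so the closure property gives a supporting $u$ at every $n\in\ell^1_+$. This proves existence in (b).

### Step 4. Uniqueness

This is the Hohenberg–Kohn argument. Let $v$ and $v'$ represent $n\in\ell^1_{++}$. A minimizer $\Gamma=\sum_a|\psi_a\rangle\langle\psi_a|$ for $F(n)$ has total energy zero in both potentials. The forms of $H+V$ and $H+V'$ are nonnegative, so both vanish on every $\psi_a$. Fix $\psi=\psi_a\ne0$. Its Euler–Lagrange equations are
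$$(-\Delta+W+V)\psi=0=(-\Delta+W+V')\psi .$$
They hold against antisymmetric test functions, and hence by symmetry against all test functions. Thus $(V-V')\psi=0$.

On $B_i^N$ we have $V-V'=N(v_i-v_i')$. If $v_i\ne v'_i$, then $\psi$ vanishes on this open set. The set $\Omega=\{x:x_j\ne x_l\text{ for all }j\ne l\}$ is open, connected and of full measure, and $W+V$ is locally bounded there. Unique continuation, applied to each spin component, gives $\psi=0$. This contradiction proves (b).

Write $u[n]=v[n]+M$. Uniqueness and the closure property imply
$$n^k\to n\text{ in }\ell^1_{++}\quad\Longrightarrow\quad u_i[n^k]\to u_i[n]\ \text{ for every }i. \tag{2}$$

### Step 5. The potential energy density

Let $n^k\to n$ in $\ell^1_{++}$. By (2), the nonnegative numbers $b^k_i=u_i[n^k]\,n^k_i$ converge to $b_i=u_i[n]\,n_i$. Their sums over $i$ are $G(n^k)$ and $G(n)$. Scheffé's identity gives
$$\|b^k-b\|=G(n^k)-G(n)+2\sum_i(b_i-b_i^k)_+ .$$
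This tends to zero by (a) and dominated convergence. Subtracting $Mn^k\to Mn$ proves (c).

### Step 6. The derivative

If $n+sd\notin\ell^1_+$ for all $s>0$, every difference quotient is $+\infty$. Otherwise rescale $d$ so that $m=n+d\ge0$. For $0<s<1$, the sequence $n^s=n+sd=(1-s)n+sm$ is strictly positive. By (1),
$$(1-s)G(n)+s\,u[n^s]\cdot m\ \le\ u[n^s]\cdot n^s=G(n^s)\ \le\ u[n]\cdot n^s=(1-s)G(n)+s\,u[n]\cdot m .$$
By (2) and Fatou's lemma, $\liminf_{s\downarrow0}u[n^s]\cdot m\ge u[n]\cdot m$. Therefore
$$\frac{G(n^s)-G(n)}s\ \longrightarrow\ u[n]\cdot m-G(n)=u[n]\cdot d\in(-\infty,\infty].$$
Since $F=M\|\cdot\|-G$ and $\|n^s\|-\|n\|=s\sum_id_i$, this is (d). ∎

## 5. The limit of zero cell size

The proof of the main theorem is complete. We now derive the limit theorems of [2, §VI].

Take nested partitions as in §1, with convex cells of diameter at most $D_k\to0$. Let $X=L^1\cap L^3$, with dual $X^*=L^{3/2}+L^\infty$. Cell averaging $\pi_k$ is a contraction on both spaces.

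Identify occupation sequences with step functions in $X_k=\pi_kX$, and write $F_k$ for the functional at level $k$. Let $\Lambda_k\sigma$ be the set of densities of minimizers for $F_k(\sigma)$. In this section all densities have integral $N$.

Lieb's functional is $\mathcal F[\rho]=\inf\{h(\Gamma):\rho_\Gamma=\rho\}$. Let $\mathcal J_N$ be the set of densities where it is finite; there the infimum is attained, by the Lemma. Say that $v\in X^*$ represents $\rho\in\mathcal J_N$ if $\mathcal F[\tau]+\langle v,\tau\rangle\ge0$ for all $\tau\in\mathcal J_N$, with equality at $\rho$.

**Theorem 2.** *Let $\rho\in\mathcal J_N$.*

**(a)** *We have $\pi_k\rho\to\rho$ in $X$ and $F_k(\pi_k\rho)\uparrow\mathcal F[\rho]$. If $1\le p<3$ and $\sigma\in\{\pi_k\rho\}\cup\Lambda_k\pi_k\rho$, then*
$$\|\rho-\sigma\|_p\le c_N\,\mathcal F[\rho]^{\frac32(1-\frac1p)}\big(D_k\,\mathcal F[\rho]^{1/2}\big)^{\min(1,\,3/p-1)}. \tag{3}$$

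**(b)** *Suppose strictly positive densities $\sigma_j\in X_{k_j}$ converge to $\rho$ in $X$, and their potentials $v_j$ are bounded in $X^*$. Then $F_{k_j}(\sigma_j)\to\mathcal F[\rho]$. The sequence $(v_j)$ has weak-\* cluster points, and each of them represents $\rho$.*

**(c)** *Conversely, if $v\in X^*$ represents $\rho$, there are strictly positive densities $\sigma_k\in X_k$ converging to $\rho$ in $X$ whose potentials satisfy $\|v_k-\pi_kv\|_{X^*}\to0$.*

We use two further standard results.

- The Hoffmann-Ostenhof inequality [8]: $\|\nabla\sqrt\tau\|_2^2\le\mathcal F[\tau]$.
- The Brøndsted–Rockafellar theorem [9]: let $\Phi$ be proper, convex and lower semicontinuous on a Banach space, and let $\Phi(y)\le\inf\Phi+\eta^2$ with $\eta>0$. Then some point within distance $\eta$ of $y$ minimizes $\Phi+w$, for some linear functional $w$ of norm at most $\eta$.

The use of Poincaré's inequality in (a) and of a variational principle in (c) follows [2].

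*Proof of (a).* The contractions $\pi_k$ converge to the identity on compactly supported continuous functions, and hence on $X$.

Let $\tau\in\mathcal J_N$ and $f=\mathcal F[\tau]$. The Sobolev and Hölder inequalities, with $\nabla\tau=2\sqrt\tau\,\nabla\sqrt\tau$, give
$$\|\tau\|_3\le cf,\qquad\|\nabla\tau\|_1\le cf^{1/2},\qquad\|\nabla\tau\|_{3/2}\le cf.$$
Poincaré's inequality on convex cells gives $\|\tau-\pi_k\tau\|_p^p\le8D_k^p\|\nabla\tau\|_p^p$. To see this, integrate
$$|\tau(x)-\tau(y)|^p\le D_k^p\int_0^1|\nabla\tau(tx+(1-t)y)|^p\,dt$$
over $x,y$ in a cell, changing variables in $x$ when $t\ge\frac12$ and in $y$ otherwise. Consequently
$$\|\tau-\pi_k\tau\|_1\le cD_kf^{1/2},\qquad\|\tau-\pi_k\tau\|_{3/2}\le cD_kf,\qquad\|\tau-\pi_k\tau\|_3\le cf. \tag{4}$$
Apply (4) to $\rho$ and to the elements of $\Lambda_k\pi_k\rho$, which have the same cell averages and no larger energy. Interpolation gives (3).

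Next, if $k_j\to\infty$ and densities $\sigma_j\in X_{k_j}$ converge to $\rho$ in $L^1$, then
$$\mathcal F[\rho]\le\liminf F_{k_j}(\sigma_j). \tag{5}$$
Indeed, along any subsequence of bounded energy, the densities of minimizers converge to $\rho$ in $L^1$ by (4), and the Lemma applies. Since $F_k(\pi_k\rho)$ increases with $k$ and is at most $\mathcal F[\rho]$, this proves (a).

*Proof of (b).* Each $X_k$ is closed and contains no nonzero $W^{1,1}$ function, so $k_j\to\infty$. Since $X$ is separable, every subsequence of $(v_j)$ has a further subsequence with a weak-* limit $v$. The inequalities $\mathcal F[\tau]+\langle v_j,\tau\rangle\ge0$ pass to this limit. Along that subsequence,
$$F_{k_j}(\sigma_j)=-\langle v_j,\sigma_j\rangle\longrightarrow-\langle v,\rho\rangle\le\mathcal F[\rho].$$
By (5), equality holds. This proves (b).

*Proof of (c).* Split $v$ into a bounded function and a function of arbitrarily small $L^{3/2}$ norm. The bound $\|\tau\|_3\le c\mathcal F[\tau]$ and (4) then give $K<\infty$ and $\varepsilon_k\to0$ such that, on $\mathcal J_N$,
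$$|\langle v,\tau\rangle|\le\tfrac12\mathcal F[\tau]+K,\qquad|\langle v,\tau-\pi_k\tau\rangle|\le\varepsilon_k(1+\mathcal F[\tau]).$$
Put $e=\mathcal F[\tau]+\langle v,\tau\rangle\ge0$, so that $\mathcal F[\tau]\le2e+2K$. Once $\varepsilon_k\le\frac12$,
$$\mathcal F[\tau]+\langle\pi_kv,\tau\rangle\ge e-\varepsilon_k(1+2e+2K)\ge-\varepsilon_k(1+2K).$$

Let $\Phi_k=F_k+\langle\pi_kv,\cdot\rangle$ on the normalized densities in $X_k$, and $\Phi_k=+\infty$ elsewhere. We have just shown that $\inf\Phi_k\ge-o(1)$, while $\Phi_k(\pi_k\rho)\to0$ by (a). The Brøndsted–Rockafellar theorem gives minimizers $\sigma_k$ of $\Phi_k+w_k$ with $\|\sigma_k-\pi_k\rho\|_X\to0$ and $\|w_k\|\to0$. Composing with $\pi_k$ identifies $w_k$ with a bounded step function of the same norm in $X^*$.

The minimum value $E_k$ satisfies
$$\inf\Phi_k+\langle w_k,\sigma_k\rangle\le E_k\le\Phi_k(\pi_k\rho)+\langle w_k,\pi_k\rho\rangle,$$
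so $E_k\to0$. Hence $v_k=\pi_kv+w_k-E_k/N$ represents $\sigma_k$ and has the required property. Finally, $\sigma_k$ is strictly positive because, as in Step 4, a ground state cannot vanish on any $B_i^N$. ∎

### Comparison with the statements in [2]

**Weak-\* convergence.** Parts (b) and (c) give Lammert's criterion for $X^*$-representability. He takes uniqueness of the fine-grained potential as known when writing $v[\rho]$. Under the same premise, (b) gives $v_j\to v[\rho]$ weak-* for the whole sequence.

**Norm convergence.** In (c), $v_k\to v$ in norm whenever $v$ lies in the norm closure of the step potentials. This covers sums of $L^{3/2}$ functions and bounded uniformly continuous functions, including molecular Coulomb potentials. The condition is plainly necessary. Theorem VI.2 in the arXiv version of [2] omits it, but it is not automatic.

For example, take $N=1$, $W=0$, dyadic cubes, and
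$$v(x)=\sin(y^2)-K\,1_{\{|x|<1\}},$$
where $y$ is the first coordinate of $x$. For large $K$ there is a positive ground state, whose density determines $v$ up to a constant. For any step function $w$, the mean of $|v-w|$ over its cubes has lower limit at least $1/\pi$ as $y\to\infty$. An $L^{3/2}$ function contributes nothing to this limit. So $v$ is at positive $X^*$-distance from the step potentials.

**The rate.** Theorem VI.1 in the same version prints the bound $cD_k^{(3-p)/2}\mathcal F[\rho]^{(1+p)/4}$. It agrees with (3) at $p=1$. For $1<p<3$ it cannot hold with a uniform constant. On dyadic cubes of side $1/\lambda$, the density $\lambda^3\rho(\lambda x)$ has averaging error proportional to $\lambda^{3(p-1)/p}$, whereas the printed bound is $O(\lambda^{p-1})$. Estimate (3) has the correct scaling.

**The remaining statements.** Corollary VI.1 of [2] follows from (4) and (5). For Theorem VI.3, fix a partition and apply the Lemma to minimizers for $n^k\to n$. The limit is a minimizer by continuity of $F$. The densities are tight and bounded in $W^{1,1}$, so a subsequence converges in $L^1$. Hence the convex-valued map $\Lambda$ has closed graph, is upper semicontinuous, and maps compact sets to compact sets.
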